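# An entropy characterisation of minimax testing and estimation for circular convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circular random variable is observed with an additive error. We ask how accurately its law can be tested and estimated for an arbitrary convex regularity class, an arbitrary square-integrable error density and an arbitrary seminorm. One entropy quantity, defined by an equation of Le Cam's type, determines up to logarithmic factors both the minimax risk of estimation and the radius at which all composite hypotheses can be tested. For Hilbert seminorms, convex hypotheses already require this radius up to such factors. For centrally symmetric classes the risk lies, up to absolute constants, between the maximum and the sum of $O(\log n)$ entropy numbers, and both ends are attained. We also characterise, up to logarithmic factors, the radii attainable simultaneously over a collection of classes. The results extend to every model that is affine in a convex parameter and has finite $\chi^2$-radius. In all these models the entropy lower bound is thus nearly sharp for every seminorm.

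*Keywords:* circular data, deconvolution, composite hypotheses, local entropy, convex models, adaptation

## 1 Introduction

**The statistical model.** A random variable $X$ on the circle $[0,1)$ is recorded with an independent error $\varepsilon$, so that one sees
$$Y=X+\varepsilon-\lfloor X+\varepsilon\rfloor .$$
The error has a known density $\varphi\in L^2$. If $X$ has law $f$, then $Y$ has density $g_f=f\circledast\varphi$ and law $P_f$. The data are $n$ independent copies of $Y$, with joint law $\mathbb P_f$.

We assume that $f$ belongs to a convex set $\mathcal F$ of probability measures. Distances are measured by a seminorm $\|\cdot\|$ in which $\mathcal F$ has finite diameter. Nothing else is assumed. The class may be given by Hölder, Besov or shape constraints, or contain all probability measures. The seminorm may be an $L^q$-norm, the Kolmogorov or 1-Wasserstein distance, or the modulus of a linear functional. The Fourier coefficients of $\varphi$ may oscillate or vanish.

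**Testing task.** For a non-empty null hypothesis $\mathcal F_0\subset\mathcal F$ and $\rho>0$, a test $\Delta$ has the risk
$$\mathcal R(\Delta\mid\mathcal F_0,\rho)=\sup_{f\in\mathcal F_0}\mathbb P_f(\Delta=1)+\sup_{f\in\mathcal F:\ \operatorname{dist}(f,\mathcal F_0)\ge\rho}\mathbb P_f(\Delta=0).$$
Let $\rho_n$ be the infimum of all $\rho$ for which every $\mathcal F_0$ admits a test of risk at most $1/2$. Define $\rho_n^{\rm cvx}$ likewise with convex $\mathcal F_0$ only. The minimax risk of estimation is
$$R_n=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E_f\|\hat f-f\|.$$

Schluttenhofer and Johannes (2020) treat a simple null hypothesis, a Fourier ellipsoid and the $L^2$-norm, including adaptation to the ellipsoid. Johannes and Schwarz (2013) study estimation over the same classes. Both works rely on the class, the norm and the convolution being diagonal in one basis. Composite hypotheses can be much harder than simple ones. For direct Gaussian observations, Juditsky and Nemirovski (2002) and Blanchard, Carpentier and Gutzeit (2018) exhibit convex hypotheses that are almost as hard to test as the signal is to estimate.

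**Direct and indirect problems.** General characterisations of minimax rates exist in two extreme cases.

- If the loss is comparable to the Hellinger distance between the laws of the observations, the rate solves an entropy equation. See Le Cam (1973), Birgé (1983), Yang and Barron (1999) and, for convex density classes, Shrotriya and Neykov (2022).
- If the loss concerns one linear functional on a convex class, the rate is a two-point modulus of continuity. See Donoho and Liu (1991), Juditsky and Nemirovski (2009) and Polyanskiy and Wu (2019).

An indirect problem typically belongs to neither case. Klemelä and Mammen (2010) give entropy upper bounds for inverse problems. Juditsky and Nemirovski (2020) construct nearly optimal estimators for classes and norms described by quadratic or semidefinite constraints. For general convex models, Chen et al. (2024) bound the sample complexity from below by the maximum, and from above by the product, of a two-point term and a covering term. We know of no earlier characterisation, even of the exponent of the rate, for arbitrary convex classes and seminorms.

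**The entropy radius.** Write $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, and for a probability measure $Q$ let
$$B(Q,\kappa)=\{f\in\mathcal F: h^2(P_f,Q)\le\kappa\}.$$
For $\kappa>0$ and $m\ge0$ define
$$\eta(\kappa,m)=\sup\Big\{\min_{i\ne j}\|f_i-f_j\| :\ M>e^m,\ f_1,\dots,f_M\in B(Q,\kappa)\text{ for some }Q\Big\}.$$
The *entropy radius* at sample size $x$, and the dyadic entropy numbers at sample size $n$, are
$$\gamma_x=\sup_{m\ge1}\eta(m/x,m),\qquad \eta_k=\eta(2^k/n,2^k),\quad 0\le k\le K_n:=\lceil\log_2 2n\rceil .$$
Thus $\gamma_n$ is the precision at which every Hellinger ball of squared radius $\kappa\ge1/n$ has entropy at most $n\kappa$. This is Le Cam's equation with two changes: the ball and the packing use different distances, and all $\kappa$ are inspected.

With $\Lambda_n=\log(2n\|\varphi\|_2^2)$ and absolute constants $c,C$, our main result (Theorem 4.2) reads
$$c\,\gamma_n/\Lambda_n\ \le\ \rho_n\ \le\ 8R_n\ \le\ C\log^2(2n)\,\gamma_n .$$
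For centrally symmetric classes it sharpens to
$$c\max_k\eta_k\ \le\ \rho_n\ \le\ 8R_n\ \le\ C\sum_k\eta_k .$$
A lower bound of this form for $R_n$ is the familiar consequence of Fano's inequality. The main contribution is the matching upper bound.

**Chaining procedure.** The classical proof localises $f$ in shrinking Hellinger balls. This is unavailable here, since the entropy in $\|\cdot\|$ says nothing about the entropy in $h$. We bound the distance between two independent draws from a posterior instead, and alternate two operations on a description of this pair. Further observations make the conditional means given the description close in $h$. The entropy bound then allows us to shorten the description.

The use of the chain rule goes back to Yang and Barron (1999). Decoupling by mutual information follows Xu and Raginsky (2017), and chaining with mutual information appears in Asadi, Abbe and Verdú (2018).

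**Outline of the paper.** Section 2 proves the upper bounds and Section 3 treats adaptation. Section 4 contains the lower bounds, the main theorem and illustrations. Auxiliary results and calculations are collected in the appendices.

## 2 Upper bound via a chaining procedure

**Notation.** We write $\mathrm{KL}$ for the Kullback–Leibler divergence, $H$ for Shannon entropy and $I$ for mutual information, all in nats. Both $h^2$ and $\mathrm{KL}$ are jointly convex, and $h^2\le 2\wedge\mathrm{KL}$. In particular $B(Q,\kappa)=\mathcal F$ for $\kappa\ge2$. We put $Y^t=(Y_1,\dots,Y_t)$. The letters $c,C$ denote absolute positive constants, which may change from line to line. The class is *symmetric* if, for some $f^\circ\in\mathcal F$, it is invariant under $f\mapsto2f^\circ-f$.

Lemma A.1 lists the elementary properties of $\eta$. The one used most often is
$$\eta(L\kappa,m)\le L\,\eta(\kappa,m),\qquad L\ge1. \tag{2.1}$$

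**Definition of the coupling.** Fix a prior $\pi$ with finite support in $\mathcal F$. Draw $F\sim\pi$, and then $Y^n$ from $\mathbb P_F$. Given $Y^n$, draw $F'$ from the posterior, independently of $F$. Then $(F',Y^n)$ and $(F,Y^n)$ have the same law.

A *description* is a random variable $U$ with finitely many values. It may depend on $F$, $F'$ and all observations. For $0\le t\le n$ put
$$\bar F_{U,t}=\mathbb E[F\mid U,Y^t],\qquad \bar F'_{U,t}=\mathbb E[F'\mid U,Y^t],\qquad \Gamma(U,t)=\mathbb E\|\bar F_{U,t}-\bar F'_{U,t}\| .$$
The conditional means are finite convex combinations, so they lie in $\mathcal F$. By Jensen's inequality, $\Gamma(U,t)$ is non-decreasing in $t$. Let $Q_t$ be the conditional law of $Y_{t+1}$ given $Y^t$.

**Lemma 2.1 (Learning step).** *Let $U$ be a description and let $0\le s<s+\ell\le n$ be integers. For some $t\in\{s,\dots,s+\ell-1\}$,*
$$\mathbb E\big[h^2(P_{\bar F_{U,t}},Q_t)+h^2(P_{\bar F'_{U,t}},Q_t)\big]\le 8H(U\mid Y^s)/\ell .$$

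*Proof of Lemma 2.1.* Let $W_t$ be the conditional law of $Y_{t+1}$ given $(U,Y^t)$. All sums run over $s\le t<s+\ell$. The chain rule gives
$$\sum_t\mathbb E\,\mathrm{KL}(W_t\|Q_t)=\sum_tI(U;Y_{t+1}\mid Y^t)\le H(U\mid Y^s).$$
Let $W_t^F$ be the conditional law of $Y_{t+1}$ given $(F,U,Y^t)$. Given only $(F,Y^t)$, this law is $P_F$. Hence
$$\sum_t\mathbb E\,\mathrm{KL}(W^F_t\|P_F)=\sum_tI(U;Y_{t+1}\mid F,Y^t)\le H(U\mid F,Y^s)\le H(U\mid Y^s).$$
Averaging over $F$ given $(U,Y^t)$ turns $W_t^F$ into $W_t$. Since $f\mapsto P_f$ is affine, it turns $P_F$ into $P_{\bar F_{U,t}}$. Joint convexity therefore yields
$$\sum_t\mathbb E\,\mathrm{KL}(W_t\|P_{\bar F_{U,t}})\le H(U\mid Y^s).$$
By $h^2\le\mathrm{KL}$ and the triangle inequality for $h$,
$$\sum_t\mathbb E\,h^2(P_{\bar F_{U,t}},Q_t)\le4H(U\mid Y^s).$$
The same argument applies to $F'$, because the law of $Y_{t+1}$ given $(F',Y^t)$ is $P_{F'}$. Add the two bounds and choose the smallest summand. ∎

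**Lemma 2.2 (Compression step).** *Let $U$ be a description and $Q$ a probability measure depending on $Y^t$. Let $G,G'$ be functions of $(U,Y^t)$ with values in a fixed polytope in $\mathcal F$. Suppose that*
$$G-G'=\bar F_{U,t}-\bar F'_{U,t},\qquad \mathbb E\big[h^2(P_G,Q)+h^2(P_{G'},Q)\big]\le\kappa . \tag{2.2}$$
*Then $\Gamma(U,t)\le4\eta(\kappa,1)$. Moreover, for every $m\ge1$ there is a description $U'$ with*
$$H(U'\mid Y^t)\le4m,\qquad \Gamma(U,t)\le\Gamma(U',t)+8\eta(\kappa,m).$$

*Proof of Lemma 2.2.* Let $L$ be the smallest positive integer with $G,G'\in B(Q,L\kappa)$. It is bounded and $\mathbb EL\le2$. Gibbs' inequality gives $H(L)\le\mathbb E\log2^L\le\log4$. By Lemma A.1,
$$\|G-G'\|\le\eta(L\kappa,0)\le2L\eta(\kappa,1),$$
which proves the first claim.

Given $Y^t$ and $L$, the variables $G$ and $G'$ range over a finite subset of $B(Q,L\kappa)$. By Lemma A.1, this subset is covered by at most $e^m$ balls of radius $L\eta(\kappa,m)$. Choosing the centres greedily, in a fixed order of the values of $U$, makes them measurable functions of $(L,Y^t)$. Let $i$ and $i'$ index the first balls containing $G$ and $G'$, and put $U'=(L,i,i')$. Then
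$$H(U'\mid Y^t)\le\log4+2m\le4m.$$

The difference $Z$ of the two centres is a function of $(U',Y^t)$, and $\|G-G'-Z\|\le2L\eta(\kappa,m)$. Since $U'$ is a function of $(U,Y^t)$, the tower property gives
$$\mathbb E[G-G'\mid U',Y^t]=\bar F_{U',t}-\bar F'_{U',t}.$$
This difference is therefore also within $2L\eta(\kappa,m)$ of $Z$. Consequently
$$\|G-G'\|\le\|\bar F_{U',t}-\bar F'_{U',t}\|+4L\eta(\kappa,m),$$
and we take expectations. ∎

**Proposition 2.3.** *Let $K\ge1$, $m_0=1$ and $m_1,\dots,m_K\ge1$. Let $n_0,\dots,n_{K-1}>0$ be real numbers with sum at most $n$. Then*
$$R_n\le C\Big(\eta(2,m_K)+\sum_{k=0}^{K-1}\eta(m_{k+1}/n_k,\,m_k)\Big). \tag{2.3}$$
*If $\mathcal F$ is symmetric, (2.3) also holds with $n_k=n$ for all $k$.*

*Proof of Proposition 2.3.* **Reduction step.** By Lemma A.1, $\mathcal F$ has a finite net $S$ of radius $\eta(2,m_K)$. Randomised decision rules $\psi=(\psi_z)_{z\in S}$ form a convex, weak-$*$ compact subset of $(L^\infty)^S$. The Bayes risk
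$$\int\sum_{z\in S}\|z-f\|\,\mathbb E_f\psi_z\,d\pi(f)$$
is continuous and affine in $\psi$, and affine in the finitely supported prior $\pi$.

A function that is affine in two variables ranging over convex sets, and continuous in the first on a compact set, satisfies $\min\sup=\sup\min$ (Fan, 1953). So some rule has maximal risk equal to the supremum of the minimal Bayes risks. By convexity, the estimator $\sum_z\psi_zz$ does at least as well as this rule.

For a given $\pi$, the rule that rounds $F'$ to $S$ has Bayes risk at most $\mathbb E\|F-F'\|+\eta(2,m_K)$. It therefore suffices to bound $\mathbb E\|F-F'\|$ uniformly in $\pi$.

**Construction of the chain.** We construct descriptions $U_K,\dots,U_1$ and times $0=t_K\le\dots\le t_0$ with $H(U_k\mid Y^{t_k})\le4m_k$. For $U=(F,F')$ and $t=0$, condition (2.2) holds with $G=F$, $G'=F'$, any $Q$ and $\kappa=4$. Lemma 2.2 gives $U_K$ with
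$$\mathbb E\|F-F'\|\le\Gamma(U_K,0)+8\eta(2,m_K).$$

Suppose that $U_{k+1}$ and $t_{k+1}$ have been constructed, and put $\kappa_k=64m_{k+1}/n_k$. If $n_k\ge1$, apply Lemma 2.1 with $s=t_{k+1}$ and $\ell=\lfloor n_k\rfloor\ge n_k/2$. It yields a time $t_k\in[t_{k+1},t_{k+1}+n_k]$ at which the two conditional means given $U_{k+1}$ satisfy (2.2) with $\kappa_k$. If $n_k<1$, the same holds at $t_k=t_{k+1}$, since $\kappa_k\ge4$. Enough observations are available because $\sum_kn_k\le n$.

For $k\ge1$, monotonicity in $t$ and Lemma 2.2 give $U_k$ with
$$\Gamma(U_{k+1},t_{k+1})\le\Gamma(U_{k+1},t_k)\le\Gamma(U_k,t_k)+8\eta(\kappa_k,m_k).$$
For $k=0$ they give $\Gamma(U_1,t_1)\le4\eta(\kappa_0,1)$. Summing and using (2.1) proves (2.3).

**Symmetric classes.** Here we keep $t=0$ throughout. Lemma 2.1 with $s=0$ and $\ell=n$ shows that, for some $t$,
$$\mathbb E\,h^2(P_{\bar F_{U,t}},P_{\bar F'_{U,t}})\le16H(U)/n .$$
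Averaging over $Y^t$ given $U$, joint convexity gives the same bound for $t=0$. Put
$$G,G'=f^\circ\pm\tfrac12(\bar F_{U,0}-\bar F'_{U,0}),\qquad Q=P_{f^\circ}.$$
By Lemma A.1 (iv), condition (2.2) holds for any $\kappa\ge64H(U)/n$. The construction above therefore applies with all $t_k=0$ and $\kappa_k=256m_{k+1}/n$. ∎

**Corollary 2.4.**

(i) *We have $R_n\le C\big(\sum_{k=0}^{K_n}\sqrt{\eta_k}\big)^2$. If $\mathcal F$ is symmetric, then $R_n\le C\sum_{k=0}^{K_n}\eta_k$.*

(ii) *If $x\ge1$ and $n\ge x\lceil\log_22x\rceil$, then $R_n\le C\log(2x)\,\gamma_x$.*

(iii) *We have $R_n\le C\gamma_{\sqrt n}$.*

*Proof of Corollary 2.4.* For (i), take $K=K_n$ and $m_k=2^k$. Then $\eta(2,m_K)=\eta_K$, and by (2.1) the $k$-th summand in (2.3) is at most $2n\eta_k/n_k$. Choose $n_k$ with sum $n$ and proportional to $\sqrt{\eta_k}+\delta$, and let $\delta\downarrow0$. In the symmetric case choose $n_k=n$.

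For (ii), take $K=\lceil\log_22x\rceil$, $m_k=2^k$ and $n_k=x$. Every term is then at most $2\gamma_x$. For (iii), take $K=1$, $m_1=\sqrt n$ and $n_0=n$. ∎

**Definition of the test.** Given an estimator $\hat f$, reject $\mathcal F_0$ when $\operatorname{dist}(\hat f,\mathcal F_0)\ge\rho/2$. Either kind of error forces $\|\hat f-f\|\ge\rho/2$. Markov's inequality gives
$$\inf_\Delta\mathcal R(\Delta\mid\mathcal F_0,\rho)\le4R_n/\rho,\qquad\text{hence}\qquad\rho_n\le8R_n. \tag{2.4}$$
The same estimator serves for all hypotheses.

**Remark 2.5 (Linear functionals).** If the seminorm is the modulus of a linear functional, then $\eta(\kappa,m)\le\eta(\kappa,0)/\lfloor e^m\rfloor$. By (2.1), part (i) of Corollary 2.4 then gives $R_n\le C\eta(1/n,0)$. This is the modulus bound of Donoho and Liu (1991), without logarithmic loss.

## 3 Adaptive procedure

**Adaptation via aggregation.** Let $\mathcal F_1,\dots,\mathcal F_N$ be convex classes, not necessarily nested, and let $r_1,\dots,r_N>0$ be target radii. Following Cai and Low (2005), define the between-class modulus
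$$\omega_{ab}(\kappa)=\sup\{\|f-f'\|: f\in\mathcal F_a,\ f'\in\mathcal F_b,\ h^2(P_f,P_{f'})\le\kappa\},$$
with $\sup\emptyset=0$. Consider the condition
$$\gamma_x(\mathcal F_a)\le r_a\quad\text{and}\quad\omega_{ab}(1/x)\le r_a+r_b\qquad\text{for all }a,b. \tag{A$_x$}$$
For nested classes it holds as soon as $r_a\ge2\gamma_x(\mathcal F_a)$ for all $a$, by Lemma A.1 (ii).

We combine Section 2 with aggregation by pairwise tests, as in Juditsky and Nemirovski (2022). It rests on the following fact (Le Cam, 1986, Section 16.4). If two convex, dominated sets of laws are at squared Hellinger distance at least $\kappa$, then a non-randomised test based on $\ell$ observations separates them with both error probabilities at most $2e^{-\ell\kappa/2}$.

**Proposition 3.1 (Uniform radius over a collection).** *Let $\alpha\in(0,1)$ and $x\ge1$. Assume (A$_x$) and $n\ge Cx\log(2xN/\alpha)$. Then there is an estimator $\hat f$ such that, with $A=C\alpha^{-1}\log(2x)$,*
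$$\mathbb P_f\big(\|\hat f-f\|>5Ar_a\big)\le\alpha\qquad\text{for all }a\text{ and all }f\in\mathcal F_a.$$

*Proof of Proposition 3.1.* Apply Corollary 2.4 (ii) to each class and the first half of the sample. Round the resulting estimator to a finite $r_a$-net of $\mathcal F_a$, which exists since $\eta(2,2x)\le\gamma_x$, and call it $\hat f_a$. By Markov's inequality, the convex set
$$\mathcal C_a=\{f\in\mathcal F_a:\|f-\hat f_a\|\le Ar_a\}$$
contains the true $f$ with probability at least $1-\alpha/2$ whenever $f\in\mathcal F_a$.

Condition on the first half. Use the second half to test each pair $\mathcal C_a,\mathcal C_b$ whose laws are at squared Hellinger distance at least $1/x$, with error probabilities at most $\alpha/(2N)$. An index survives if it wins all its tests. Let $\hat f=\hat f_b$, where $b$ is a surviving index with minimal $r_b$, or $b=1$ if there is none.

If $f\in\mathcal F_a$, then with probability at least $1-\alpha$ we have $f\in\mathcal C_a$ and $a$ survives. On this event $r_b\le r_a$, and the pair $(a,b)$ was not tested. So there are $f_1\in\mathcal C_a$ and $f_2\in\mathcal C_b$ with $h^2(P_{f_1},P_{f_2})<1/x$. Therefore
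$$\|\hat f_b-f\|\le\|\hat f_b-f_2\|+\|f_2-f_1\|+\|f_1-f\|\le Ar_b+(r_a+r_b)+2Ar_a\le5Ar_a.\qquad∎$$

For $\mathcal F_0\subset\mathcal F_b$, rejecting when $\operatorname{dist}(\hat f,\mathcal F_0)>5Ar_b$ gives a test of level $\alpha$. Simultaneously for all $a$, its type II error is at most $\alpha$ at every $f\in\mathcal F_a$ whose distance from $\mathcal F_0$ exceeds $5A(r_a+r_b)$.

## 4 Lower bound

For $x\ge1$ let $\lambda_x$ be any of the following values that applies:
$$\lambda_x=\begin{cases}19\log(33\|\varphi\|_2^2x^2)&\text{always},\\ 36\log(eT)&\text{if } g_f\le Tg_{f'}\text{ for all }f,f'\in\mathcal F,\\ 8&\text{if }\mathcal F\text{ is symmetric}.\end{cases}$$
The second case holds for every class if $\varphi$ is bounded above and away from zero. A *Hilbert seminorm* is one induced by a positive semidefinite bilinear form.

**Proposition 4.1.** *For $\alpha\in(0,1)$ there is $c_\alpha>0$, depending only on $\alpha$, such that the following holds whenever $x\ge1$ and $\gamma_x>0$.*

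(i) *If $n\lambda_x\le c_\alpha x$, then some finite $\mathcal F_0\subset\mathcal F$ satisfies $\inf_\Delta\mathcal R(\Delta\mid\mathcal F_0,\gamma_x/4)\ge1-\alpha$.*

(ii) *If the seminorm is Hilbert and $n\lambda_x\log(2x)\le c_\alpha x$, then some polytope $\mathcal F_0\subset\mathcal F$ satisfies $\inf_\Delta\mathcal R(\Delta\mid\mathcal F_0,\gamma_x/64)\ge1-\alpha$.*

*Proof of Proposition 4.1.* **Definition of the candidates.** By definition of $\gamma_x$, there are $m\ge1$, a law $Q$ and a finite set $S\subset B(Q,m/x)$ with $\log|S|>m$ and mutual distances at least $\gamma_x/2$.

By Lemma A.2, a homothety of ratio at least $1/2$ maps $S$ onto a set $\tilde S\subset\mathcal F$ such that, for some $Q'$,
$$n\,\mathrm{KL}(P_f\|Q')\le n\lambda_xm/x\qquad\text{for all }f\in\tilde S. \tag{4.1}$$

**Definition of the mixtures.** Apply Lemma A.3 to $\tilde S$ with $\tau=n\lambda_x/x$. It gives disjoint sets $S_0,S_1\subset\tilde S$ whose uniform mixtures of the laws $\mathbb P_f$ are within total variation distance $9\tau^{1/4}$. Every point of $S_1$ is at distance at least $\gamma_x/4$ from $\mathcal F_0=S_0$. So every test has risk at least $1-9\tau^{1/4}$, which proves (i).

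**Convex hypotheses.** By Lemma A.1,
$$\operatorname{diam}S\le\eta(2,0)\le2x\,\eta(1/x,0)\le4x\gamma_x.$$
Apply Lemma A.4 with $\delta=\gamma_x/2$ and $\ell=\lceil\log_216x\rceil$. It gives $S'\subset S$ with $\log|S'|\ge m/(6\ell)$, in which every point is at distance at least $\gamma_x/32$ from the convex hull of the others.

The image of $S'$ in $\tilde S$ satisfies (4.1). So Lemma A.3 applies to this image with $\tau=6\ell n\lambda_x/x$. Taking $\mathcal F_0=\operatorname{conv}S_0$ proves (ii). ∎

**Theorem 4.2 (Entropy characterisation).** *For every convex class $\mathcal F$, every error density $\varphi\in L^2$, every seminorm in which $\mathcal F$ is bounded and every $n\ge1$, the following hold.*

(i) *With $\Lambda_n=\log(2n\|\varphi\|_2^2)$,*
$$\frac{c\,\gamma_n}{\Lambda_n}\le\rho_n\le8R_n\le C\Big(\sum_{k=0}^{K_n}\sqrt{\eta_k}\Big)^2\le C\log^2(2n)\,\gamma_n .$$
*If $g_f\le Tg_{f'}$ for all $f,f'\in\mathcal F$, then $\Lambda_n$ may be replaced by $\log(eT)$.*

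(ii) *If $\mathcal F$ is symmetric, then*
$$c\max_{k\le K_n}\eta_k\le\rho_n\le8R_n\le C\sum_{k=0}^{K_n}\eta_k .$$

(iii) *If the seminorm is Hilbert, then $c\,\gamma_n/\Lambda_n^2\le\rho_n^{\rm cvx}\le\rho_n$.*

*Proof of Theorem 4.2.* The upper bounds follow from Corollary 2.4 (i), (2.4) and $\eta_k\le\gamma_n$.

For the lower bounds, apply Proposition 4.1 with $\alpha=1/4$ and a sufficiently large absolute constant $C_0$. In (i) take $x=C_0n\Lambda_n$, or $x=C_0n\log(eT)$ under the ratio bound. In (ii) take $x=C_0n$, and in (iii) take $x=C_0n\Lambda_n^2$. In each case (2.1) gives $\gamma_x\ge(n/x)\gamma_n$. ∎

The bounds match up to constants when $\eta_k$ decays geometrically on both sides of its maximum and $\lambda_x$ is bounded. They also match for logarithmic rates. Indeed, Corollary 2.4 (iii) and Proposition 4.1 give $\gamma_{n^2}/4\le\rho_n\le8R_n\le C\gamma_{\sqrt n}$ for large $n$.

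**Theorem 4.3 (Adaptive lower bound).** *Suppose that an estimator satisfies $\mathbb P_f(\|\hat f-f\|>r_a)\le1/4$ for all $a$ and all $f\in\mathcal F_a$. Then the radii $(8r_a)$ satisfy (A$_x$) with $x=C_0n\Lambda_n$.*

*Proof of Theorem 4.3.* Suppose that $\gamma_x(\mathcal F_a)>8r_a$. Take $\mathcal F_0\subset\mathcal F_a$ from Proposition 4.1 (i) with $\alpha=1/4$. Rejecting when $\operatorname{dist}(\hat f,\mathcal F_0)>r_a$ has risk at most $1/2$ at radius $\gamma_x/4$, a contradiction.

Next let $f\in\mathcal F_a$ and $f'\in\mathcal F_b$ with $h^2(P_f,P_{f'})\le1/x$. The total variation distance between $\mathbb P_f$ and $\mathbb P_{f'}$ is at most $\sqrt{n/x}<1/2$. So the events $\{\|\hat f-f\|\le r_a\}$ and $\{\|\hat f-f'\|\le r_b\}$ intersect, and $\|f-f'\|\le r_a+r_b$. ∎

Together with Proposition 3.1, this shows that (A$_x$) is necessary and sufficient for adaptation, up to logarithmic factors in the radii and the sample size.

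**Illustration 4.4.** Let $\mathcal F$ consist of the densities $1+\xi$ with $\sum_j|j|^{2s}|\xi_j|^2\le r^2$. Here $s>1/2$, and $r$ is so small that $|\xi|\le1/2$. Let $\xi^{(l)}$ be the part of $\xi$ with frequencies $2^l\le|j|<2^{l+1}$, and put
$$\|\xi\|_*=\sum_{l\ge0}2^{-l(p+1/2)}\|\xi^{(l)}\|_2 .$$
Appendix B yields the following orders. The last column is the radius for testing uniformity from Schluttenhofer and Johannes (2020).

| $\lvert\varphi_j\rvert$ | norm | $\gamma_n$ | $R_n$ | simple null |
|---|---|---|---|---|
| $\lvert j\rvert^{-p}$ | $L^2$ | $n^{-s/(2s+2p+1)}$ | $n^{-s/(2s+2p+1)}$ | $n^{-2s/(4s+4p+1)}$ |
| $e^{-\lvert j\rvert^p}$ | $L^2$ | $(\log n)^{-s/p}$ | $(\log n)^{-s/p}$ | $(\log n)^{-s/p}$ |
| $\lvert j\rvert^{-p}$ | $\lVert\cdot\rVert_*$ | $n^{-1/2}$ | $n^{-1/2}\log n$ | |

The first two rows recover the classical estimation rates without logarithmic loss, and there $\rho_n$ has the same order. The first row attains the lower end of Theorem 4.2 (ii), and the third attains the upper end. Hence a factor $\log n$ between $\gamma_n$ and $R_n$ cannot be avoided.

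The third row also shows that many levels are needed. With $K=1$, which amounts to one covering followed by one modulus of continuity, (2.3) gives at best $n^{-(2s+2p+1)/(4s+4p+4)}$.

**Remark 4.5 (Other models).** Sections 2 and 3 use only that $f\mapsto P_f$ is affine on a convex set and that the laws are dominated on a standard Borel space. Section 4 uses in addition that $\int g_f^2\le\|\varphi\|_2^2$. All results therefore hold in any such model if $\|\varphi\|_2^2$ is replaced by $\sup_f\int g_f^2/q_0$, for any probability density $q_0$. For symmetric classes, Theorem 4.2 (ii) needs no such bound.

In general neither assumption can simply be dropped. For all laws on $\mathbb N$, observed directly, and the $\ell^\infty$-norm, we have $\gamma_n=1$ but $R_n\le n^{-1/2}$. For the non-convex set of pairs $(f,\int f^2)$, with bounded $f$ observed directly and loss on the second coordinate, $\gamma_n\lesssim n^{-1/2}$. Yet the minimax rate is slower when the smoothness is below $1/4$ (Bickel and Ritov, 1988).

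**Remark 4.6 (Limitations).** The radius $\rho_n$ concerns the hardest hypothesis, and a particular hypothesis can be easier, as the first row of the table shows. The estimator comes from a minimax theorem, and no efficient algorithm is claimed. For non-symmetric classes we do not know the optimal power of the logarithm.

## A Appendix: auxiliary results used in Sections 2 to 4

**Lemma A.1.** *The function $\eta$ is non-decreasing in $\kappa$ and non-increasing in $m$. Moreover:*

(i) *inequality (2.1) holds;*

(ii) *$\operatorname{diam}B(Q,\kappa)\le\eta(\kappa,0)\le2\eta(\kappa,1)$;*

(iii) *every subset of $B(Q,\kappa)$ is covered by at most $e^m$ closed balls of radius $\eta(\kappa,m)$ centred in that subset;*

(iv) *if $\mathcal F$ is symmetric about $f^\circ$ and $f,f'\in\mathcal F$, then $f''=f^\circ+(f-f')/2$ lies in $\mathcal F$ and $\mathrm{KL}(P_{f''}\|P_{f^\circ})\le2h^2(P_f,P_{f'})$.*

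*Proof of Lemma A.1.* Monotonicity is clear. For (i), fix $f_0\in\mathcal F$. The map $f\mapsto(1-1/L)f_0+f/L$ divides distances by $L$. By joint convexity it sends $B(Q,L\kappa)$ into $B\big((1-1/L)P_{f_0}+Q/L,\kappa\big)$.

For (ii), add the midpoint to two points of the convex set $B(Q,\kappa)$, and note that $3>e$.

For (iii), successively select points at distance greater than $\eta(\kappa,m)$ from those already selected. By definition of $\eta$, at most $e^m$ points can be selected.

For (iv), $f''$ is the midpoint of $f$ and $2f^\circ-f'$. Symmetry gives $g_f,g_{f'}\le2g_{f^\circ}$, so $(\sqrt{g_f}+\sqrt{g_{f'}})^2\le8g_{f^\circ}$. Bounding $\mathrm{KL}$ by the $\chi^2$-divergence,
$$\mathrm{KL}(P_{f''}\|P_{f^\circ})\le\frac14\int\frac{(g_f-g_{f'})^2}{g_{f^\circ}}\le2h^2(P_f,P_{f'}).\qquad∎$$

The first two cases of the next lemma are standard comparisons of divergences; see Wong and Shen (1995).

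**Lemma A.2.** *Let $\kappa\ge1/x$ and $\emptyset\ne S\subset B(Q,\kappa)$. There are a law $Q'$ and a homothety of ratio $1$ or $1/2$ mapping $S$ onto a set $\tilde S\subset\mathcal F$, such that $\mathrm{KL}(P_f\|Q')\le\lambda_x\kappa$ for all $f\in\tilde S$.*

*Proof of Lemma A.2.* Fix $f_0\in S$, so that $h^2(P_f,P_{f_0})\le4\kappa$ on $S$. In the symmetric case use $f\mapsto f^\circ+(f-f_0)/2$, $Q'=P_{f^\circ}$ and Lemma A.1 (iv).

In the other cases take $\tilde S=S$, and let $\psi(u)=u\log u-u+1$. We have $\psi(u)\le(u-1)^2$ for $u\le4$ and $\psi(u)\le u\log u$ for $u\ge4$. Hence, for $T\ge1$,
$$\psi(u)\le9\log(eT)(\sqrt u-1)^2,\qquad0\le u\le T. \tag{A.1}$$
With $Q'=P_{f_0}$ this settles the case of bounded ratios.

In general we may assume $\kappa\le2$. Put $D=\|\varphi\|_2^2\ge1$ and $Q'=(1-\kappa/2)Q+(\kappa/2)\mathrm{Leb}$. For $f\in S$ we have
$$h^2(P_f,Q')\le2\kappa,\qquad\int(dP_f/dQ')^2\,dQ'\le2D/\kappa.$$
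Take $T=12D/\kappa^2\ge3$. Use (A.1) for $u\le T$, and $\psi(u)\le u^2(\log T)/T$ for $u>T$. This gives
$$\mathrm{KL}(P_f\|Q')\le18\kappa\log(eT)+\kappa\log T\le19\kappa\log(33Dx^2).\qquad∎$$

The following is a soft covering argument in the manner of Han and Verdú (1993).

**Lemma A.3.** *Let $\mathbb P_1,\dots,\mathbb P_M$, $M\ge2$, satisfy $\mathrm{KL}(\mathbb P_i\|\mathbb Q)\le\tau\log M$ with $0<\tau\le1$. Then there are two disjoint non-empty sets of indices whose uniform mixtures are within total variation distance $9\tau^{1/4}$.*

*Proof of Lemma A.3.* If $\log M\le\tau^{-1/2}$, take two singletons. Pinsker's inequality gives the bound $\sqrt2\,\tau^{1/4}$.

Otherwise put $L_i=d\mathbb P_i/d\mathbb Q$ and $\tilde L_i=L_i\mathbf 1\{L_i\le\sqrt M\}$. Under $\mathbb P_i$, the positive part of $\log L_i$ has mean at most $\tau\log M+1$. Markov's inequality yields
$$\mathbb E_{\mathbb Q}(L_i-\tilde L_i)=\mathbb P_i\big(\log L_i>\tfrac12\log M\big)\le2\tau+2/\log M .$$
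Form $M'=\lfloor M/2\rfloor\ge M/3$ pairs of indices, and divide each pair between the two sets according to a random sign $\sigma_i$. The mean total variation distance is at most
$$2\tau+\frac2{\log M}+\frac12\,\mathbb E_\sigma\mathbb E_{\mathbb Q}\Big|\frac1{M'}\sum_{i=1}^{M'}\sigma_i(\tilde L_{2i-1}-\tilde L_{2i})\Big| .$$
Since $\mathbb E_{\mathbb Q}\tilde L_i^2\le\sqrt M$, the last term is at most $\frac12(2\sqrt M/M')^{1/2}\le5/\log M$. The total is at most $9\sqrt\tau$, and some choice of signs achieves this bound. ∎

The last lemma passes from separation to convex separation, a notion studied by Artstein et al. (2004).

**Lemma A.4.** *Consider a Hilbert seminorm, $\delta>0$ and an integer $\ell\ge1$. Let $S$ be a finite set with $|S|\ge2$, mutual distances at least $\delta$ and diameter at most $2^{\ell-1}\delta$. Then some $S'\subset S$ satisfies $\log|S'|\ge\log|S|/(6\ell)$, and each of its points is at distance at least $\delta/16$ from the convex hull of the others.*

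*Proof of Lemma A.4.* Let $M$ be the largest size of an $r/2$-separated subset of $\{f\in S:\|f-z\|\le r\}$, over all $z\in S$ and $r\ge\delta$. Each such ball in $S$ is covered by at most $M$ balls of radius $r/2$ centred in $S$. Starting from radius $2^{\ell-1}\delta$ and halving $\ell$ times shows that $|S|\le M^\ell$.

If $M<64$, any two points of $S$ will do. Otherwise take a subset attaining $M$, with its $z$ and $r$. It contains a set $S'$ of at least $M/8\ge\sqrt M$ points for which $\|f-z\|^2$ lies in one interval of length $r^2/8$. For distinct $f,f'\in S'$,
$$2\langle f-z,f-f'\rangle=\|f-f'\|^2+\|f-z\|^2-\|f'-z\|^2\ge r^2/8 .$$
By linearity, $\langle f-z,f-w\rangle\ge r^2/16$ for every $w\in\operatorname{conv}(S'\setminus\{f\})$. The Cauchy–Schwarz inequality gives $\|f-w\|\ge r/16\ge\delta/16$. ∎

## B Calculations for Illustration 4.4

Here constants may depend on $s$, $r$ and $\varphi$. The class is symmetric and $1/2\le g_f\le3/2$. Hence
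$$h^2(P_f,P_{f'})\asymp\sum_j|\varphi_j|^2|f_j-f_j'|^2 .$$

**Volume bound.** Let $|\varphi_j|\asymp|j|^{-p}$. Suppose that $\|\cdot\|=w_l\|\cdot\|_2$ on the $l$-th frequency block, which has real dimension $2^{l+1}$. Put
$$b_l=w_l\min(2^{-ls},\sqrt\kappa\,2^{lp}).$$
The set $B(P_1,\kappa)$ contains a ball of radius $cb_l$ in the $l$-th block, centred at the uniform density. Differences $\xi$ of elements of any $B(Q,\kappa)$ satisfy $\|\xi^{(l)}\|\le Cb_l$. For each fixed $\beta>0$ it follows that
$$b_k\lesssim\eta(\kappa,2^k)\lesssim\sum_lb_l\min(1,2^{\beta(l-k)}). \tag{B.1}$$
For the lower bound, a ball in dimension $d$ contains $2^d$ points separated by half its radius.

For the upper bound, cover each block $l\le k-k_0$ at relative precision $2^{\beta(l-k)}$, and replace the other blocks by zero. The logarithm of the number of balls is at most $\sum_{l\le k-k_0}2^{l+1}\log(3\cdot2^{\beta(k-l)})$. This is at most $2^k$ if $k_0=k_0(\beta)$ is large.

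**First row.** With $w_l=1$ and $\beta=s+1$, (B.1) gives
$$\eta_k\lesssim\min\big\{2^{-ks},\,(2^k/n)^{s/(2s+2p)}\big\}.$$
The two terms meet at $2^k\asymp n^{1/(2s+2p+1)}$, where the lower bound in (B.1) has the same order. Hence $\max_k\eta_k\asymp\sum_k\eta_k\asymp n^{-s/(2s+2p+1)}$.

**Second row.** The same covering gives $\eta(2,m)\lesssim m^{-s}$. Splitting at a frequency of order $(\log1/\kappa)^{1/p}$ gives $\eta(\kappa,0)\lesssim(\log1/\kappa)^{-s/p}$ for small $\kappa$. A perturbation at a single frequency of that order gives the reverse inequality. Treating $m\le\sqrt x$ and $m>\sqrt x$ separately, we find $\gamma_x\asymp(\log x)^{-s/p}$. Corollary 2.4 (iii) and Theorem 4.2 (ii) then give the order of $R_n$.

**Third row.** Here $b_l\le\sqrt\kappa\,2^{-l/2}$. So (B.1) with $\beta=1$ gives $\eta_k\lesssim n^{-1/2}$ for all $k$, and $\eta_0\asymp n^{-1/2}$. Therefore $\gamma_n\asymp n^{-1/2}$ and $R_n\lesssim n^{-1/2}\log n$.

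For the reverse inequality put $J=\lfloor n^{1/(2s+2p+1)}\rfloor$ and consider
$$1+c\,n^{-1/2}\sum_{j=1}^J\sigma_jj^p\cos(2\pi jy),\qquad\sigma\in\{\pm1\}^J .$$
For small $c$ these densities lie in $\mathcal F$, and changing one sign moves $\mathbb P_f$ by at most $1/2$ in total variation. By the Cauchy–Schwarz inequality, $\|\xi\|_*\gtrsim\sum_{j\ge1}j^{-p-1}|\xi_j|$. Assouad's argument, which tests each sign separately, gives
$$R_n\gtrsim n^{-1/2}\sum_{j\le J}1/j\asymp n^{-1/2}\log n.$$

Finally, (B.1) gives $\eta(2,m)\gtrsim m^{-s-p-1/2}$ and $\eta(m/n,1)\gtrsim\sqrt{m/n}$ for $m\le n$. Minimising their sum over $m$ yields the order stated for $K=1$.
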